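\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof for two Ramsey-Tur\'{a}n densities\\ involving triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey-Tur\'an density $\rho(3,q)$ is the largest limiting value of $e(G)/n^2$ for $n$-vertex graphs $G$ which have independence number $o(n)$ and can be edge-colored with no blue $K_3$ and no red $K_q$. Hu and Lin (2022) proved that $\rho(3,6)=\frac5{12}$ and $\rho(3,7)=\frac7{16}$, and that both problems are weakly stable. Their proof is a long case analysis of weighted complete graphs, organized by the number of vertices.

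We give one short proof of both theorems, stability included. The case analysis is replaced by an inequality which bounds the density of a weighted complete graph in terms of a largest clique of weight-one edges and the vertices that can be exchanged into it. No Ramsey number beyond $r(3,4)=9$ and no earlier Ramsey-Tur\'an density is used.
\end{abstract}

\section{Introduction}

The Ramsey number $r(p,q)$ is the least $N$ for which every blue/red coloring of the edges of $K_N$ has a blue $K_p$ or a red $K_q$. Tur\'an's theorem says that the densest $K_{t+1}$-free graph on $n$ vertices is the balanced complete $t$-partite graph $T_{n,t}$, whose classes are independent sets of linear size. Ramsey-Tur\'an theory, which goes back to Erd\H{o}s and S\'os \cite{es}, asks what happens when such independent sets are forbidden. A survey is given by Simonovits and S\'os \cite{ss}.

Call a graph {\em $(K_p,K_q)$-free} if its edges can be colored with no blue $K_p$ and no red $K_q$. Let $RT(n,p,q,m)$ be the largest size of such a graph with $n$ vertices and independence number at most $m$.

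\begin{definition}[Ramsey-Tur\'an density]
For $p,q\ge3$, put
\[
\rho(p,q)=\lim_{\delta\to0}\lim_{n\to\infty}\frac{RT(n,p,q,\delta n)}{n^2}.
\]
\end{definition}

With one color, the corresponding density is known for every clique. Odd cliques were treated in \cite{es}, the clique $K_4$ by Szemer\'edi \cite{sz72} and Bollob\'as and Erd\H{o}s \cite{be}, and the other even cliques by Erd\H{o}s, Hajnal, S\'os and Szemer\'edi \cite{ehss}. With two colors, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{ehsss} reduced the problem to one on weighted complete graphs, and found $\rho(3,3)$, $\rho(3,4)$, $\rho(3,5)$ and $\rho(4,4)$. The odd case of the following conjecture is theirs, and the even case is due to Kim, Kim and Liu.

\begin{conjecture}[\cite{ehsss,kkl}]\label{conj}
If $k\ge2$, then
\[
\rho(3,2k-1)=\frac12\Big(1-\frac1{r(3,k)-1}\Big)\quad\text{and}\quad
\rho(3,2k)=\frac12\Big(1-\frac1{r(3,k)}\Big).
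\]
\end{conjecture}

As usual, $o(n)$ in $RT(n,3,q,o(n))$ stands for a function $f(n)$ with $f(n)/n\to0$ slowly enough; here any $f(n)=o(n)$ with $f(n)\ge n^{2/3}$ will do. A sequence of $n$-vertex $(K_3,K_q)$-free graphs $G_n$ is {\em asymptotically extremal} if $\alpha(G_n)=o(n)$ and $e(G_n)=RT(n,3,q,o(n))+o(n^2)$. Write $\Delta(G,G')$ for the least number of edge additions and deletions that turn $G$ into a copy of $G'$. The problem is {\em weakly stable} if $\Delta(G_n,G_n')=o(n^2)$ for any two asymptotically extremal sequences. It was asked in \cite{ehsss} whether weak stability always holds.

Hu and Lin \cite{hl} settled the next two cases of both questions.

\begin{theorem}[Hu and Lin \cite{hl}]\label{thm6}
$RT(n,3,6,o(n))=\frac5{12}n^2+o(n^2)$ and $\rho(3,6)=\frac5{12}$. Every asymptotically extremal sequence satisfies $\Delta(G_n,T_{n,6})=o(n^2)$, so the problem is weakly stable.
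\end{theorem}

\begin{theorem}[Hu and Lin \cite{hl}]\label{thm7}
$RT(n,3,7,o(n))=\frac7{16}n^2+o(n^2)$ and $\rho(3,7)=\frac7{16}$. Every asymptotically extremal sequence satisfies $\Delta(G_n,T_{n,8})=o(n^2)$, so the problem is weakly stable.
\end{theorem}

The proofs in \cite{hl} run through the possible orders of an optimal weighted complete graph, up to $14$ for $K_6$ and up to $18$ for $K_7$. They use the values of $r(3,5)$ and $r(3,6)$, K\'ery's classification of the extremal colorings for $r(3,4)$, numerical maximization of some quadratic forms, and the density and stability results for $(K_3,K_5)$.

In this paper we prove the two theorems together, without any of these tools. The main point is Lemma \ref{key}. It bounds the weighted problem by
\[
i+\frac{sj}{s+2j},
\]
where $i$ is the order of a largest clique $I$ of weight-one edges, $s$ is the number of vertices that can be exchanged for a vertex of $I$, and $j$ is the order of a largest weight-one clique among those vertices. Four short Ramsey arguments then give the bounds on $s$ and $j$ that we need.

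Several ingredients are borrowed. The reduction to weighted graphs comes from \cite{ehss,ehsss}; we let blue take priority over red in it, as in \cite{hl2}. The removal of a vertex with no blue edge follows the treatment of blue vertices in \cite{hl}. Counting the vertices with exactly one neighbor in a maximum independent set is the idea behind a bound of Fajtlowicz \cite{faj}, and L\"uders and Reiher \cite{lr} sum degree conditions over extremal cliques in the one-color weighted problem. Our stability argument adapts the classical proof of Simonovits' stability theorem, recalled in the introduction of \cite{lr}. What we add is Lemma \ref{key} and its use in Proposition \ref{finite}.

\medskip\noindent
{\bf Notation:} We write $[m]=\{1,\dots,m\}$, and $S+v$, $S-v$ for $S\cup\{v\}$, $S\setminus\{v\}$. Cliques are identified with their vertex sets. For a vector $x$ indexed by vertices, $x(S)=\sum_{v\in S}x_v$. Throughout,
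\[
t_3=3,\quad t_4=4,\quad t_5=5,\quad t_6=6,\quad t_7=8 .
\]

\noindent
{\bf Organization:} Section \ref{pre} contains the constructions and the standard reduction to weighted graphs. Theorems \ref{thm6} and \ref{thm7} are proved in Section \ref{main}. Section \ref{crp} discusses the next open case.

\section{Preliminaries}\label{pre}

\subsection{The regularity lemma and other tools}

The density of a pair of disjoint vertex sets is $d(A,B)=e(A,B)/(|A||B|)$. The pair is {\em $\varepsilon$-regular} if $|d(A',B')-d(A,B)|\le\varepsilon$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\varepsilon|A|$ and $|B'|\ge\varepsilon|B|$. In that case, for each such $B'$, at most $\varepsilon|A|$ vertices of $A$ have fewer than $(d(A,B)-\varepsilon)|B'|$ neighbors in $B'$.

\begin{lemma}[Szemer\'edi \cite{sz78}; see \cite{ks} for this form]\label{reg}
For every $\varepsilon>0$ there is $M$ such that every blue/red edge-colored graph on $n\ge M$ vertices has a vertex partition $V_0,V_1,\dots,V_m$ with $1/\varepsilon\le m\le M$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_m|$, in which all but at most $\varepsilon m^2$ pairs $(V_a,V_b)$, $1\le a<b\le m$, are $\varepsilon$-regular in both colors.
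\end{lemma}

\begin{lemma}[Motzkin and Straus \cite{ms}]\label{MS}
If a graph $F$ has no $K_{j+1}$ and $x\ge0$, then
$2\sum_{uv\in E(F)}x_ux_v\le(1-\frac1j)\,x(V(F))^2$.
\end{lemma}

We use the values $r(3,1)=1$, $r(3,2)=3$, $r(3,3)=6$ and $r(3,4)=9$ \cite{gg}. If a coloring of $K_5$ has no monochromatic triangle, then each vertex has two edges of each color, so the red edges form a $5$-cycle.

\subsection{Constructions and weighted graphs}

By a theorem of Erd\H{o}s \cite{er}, there are triangle-free graphs on $n$ vertices with independence number $O(\sqrt n\log n)$.

\begin{construction}[see \cite{ehsss,kkl,hl}]\label{con}
Let $q\in\{6,7\}$, and place such a graph in each class of $T_{n,t_q}$.

For $q=7$, color the edges inside the classes red. Color the edges between classes according to a coloring of $K_8$ with no blue $K_3$ and no red $K_4$.

For $q=6$, treat five classes in the same way, using a coloring of $K_5$ with no monochromatic triangle. Color the edges inside the sixth class blue and the edges leaving it red.
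\end{construction}

Neither coloring has a blue triangle. A red clique has at most $2\cdot3$ vertices when $q=7$, and at most $2\cdot 2+1$ when $q=6$. Every independent set lies in one class. This proves the lower bounds in both theorems.

In this paper, a {\em weighted graph} $R$ has blue and red edges, each of weight $1$ ({\em full}) or $\frac12$ ({\em half}), and {\bf every half edge is red}. We write $\omega(u,v)$ for the weight, with $\omega(u,v)=0$ if $u=v$ or $uv$ is not an edge, and $e(R)$ for the total weight of the edges. A clique is {\em red} if all its edges are red, and {\em full} if all its edges are full, whatever their colors. A vertex is {\em marked} if it lies on a blue edge.

\begin{definition}
A weighted graph is {\em $q$-admissible} if it has no blue triangle and
\begin{equation}\label{adm}
|X|+|Y|<q
\end{equation}
for every red clique $X$ and every full clique $Y\subseteq X$ of marked vertices.
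\end{definition}

This property passes to induced subgraphs. The next lemma is a version of the reduction in \cite{ehss,ehsss}. We prove it so that nothing from those papers need be assumed.

\begin{lemma}\label{reduce}
For $q\ge3$ and $0<\gamma<1$ there is $\delta>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex $(K_3,K_q)$-free graph with $\alpha(G)\le\delta n$. Then there are disjoint vertex sets $V_1,\dots,V_m$ of a common size $\ell$, where $m\ge1/\gamma$, a $q$-admissible weighted graph $R$ on $[m]$, and a spanning subgraph $G'$ of $G$ with $e(G')\ge e(G)-\gamma n^2$, such that every edge of $G'$ joins two different sets $V_a,V_b$, and
\[
e_{G'}(V_a,V_b)\le\omega(a,b)\ell^2\quad\text{for all }a\ne b.
\]
\end{lemma}

\begin{proof}
Put $\mu=\gamma/2$ and $\varepsilon=(\mu/2)^q/(q+1)$. Take $M$ from Lemma \ref{reg}, and put $\delta=\mu\varepsilon/(5M)$. Apply that lemma to a coloring of $G$ with no blue $K_3$ and no red $K_q$. The common size $\ell$ of $V_1,\dots,V_m$ is at least $n/(2M)$.

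Suppose $(V_a,V_b)$ is regular in both colors. If its blue density is at least $\mu$, make $ab$ a full blue edge. Otherwise, let $d_{ab}$ be its red density, and make $ab$ a full red edge if $d_{ab}\ge\frac12+\mu$, and a half red edge if $\mu\le d_{ab}<\frac12+\mu$. There are no other edges in $R$. A regular pair has density at most $\omega(a,b)+2\mu$ in $G$. So we obtain $G'$ by deleting the edges that meet $V_0$, lie inside some $V_a$ or lie in an irregular pair, and at most $3\mu\ell^2$ edges from each regular pair. In total we delete at most $(3\varepsilon+\frac32\mu)n^2\le\gamma n^2$ edges.

If $a$ is marked, then every $A\subseteq V_a$ with $|A|\ge\varepsilon\ell$ spans a red edge. Indeed, if $ab$ is blue, then some vertex of $V_b$ has at least $(\mu-\varepsilon)|A|>\delta n$ blue neighbors in $A$. These span an edge, which cannot be blue.

Suppose that $X$ and $Y$ violate (\ref{adm}); we may assume $|X|\le q$. We build a red clique in $G$ by treating the elements of $X\setminus Y$ one at a time, and then those of $Y$. For an untreated $b\in X$, let $C_b\subseteq V_b$ be the common red neighborhood of the vertices chosen so far. Each step will keep at least a $\mu/2$ fraction of each $C_b$, so that always $|C_b|\ge(\mu/2)^q\ell=(q+1)\varepsilon\ell$. When we come to $a$, at least $\varepsilon\ell$ vertices of $C_a$ therefore have at least $(d_{ab}-\varepsilon)|C_b|$ red neighbors in every remaining $C_b$. If $a\notin Y$, choose one of these vertices. If $a\in Y$, choose two of them joined by a red edge. In the latter case every remaining $b$ is in $Y$, so $d_{ab}\ge\frac12+\mu$, and the two vertices have at least $2(\mu-\varepsilon)|C_b|$ common red neighbors in $C_b$.

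We end with a red clique of order $|X|+|Y|\ge q$, a contradiction. The same procedure in blue, with $|X|=3$ and $Y=\emptyset$, shows that $R$ has no blue triangle.
\end{proof}

\section{Proofs of Theorems \ref{thm6} and \ref{thm7}}\label{main}

\subsection{Complete weighted graphs}

In this subsection $R$ is a complete weighted graph with vertex set $V$, and $H(v)$ is the set of vertices joined to $v$ by a half edge. Call a vector $x\ge0$ on $V$ {\em feasible} if
\begin{equation}\label{feas}
x_v+\tfrac12x(H(v))\le1\quad\text{for all }v\in V.
\end{equation}
We shall see in Subsection \ref{dens} that the densities are governed by the largest possible value of $x(V)$.

Let $V\neq\emptyset$ and let $x$ be feasible. Among the full cliques of maximum order, choose one, $I$, with $x(I)$ as large as possible. Every vertex outside $I$ sends a half edge to $I$. Let $W$ be the set of vertices that send exactly one, and for $w\in W$ let $\pi(w)\in I$ be the other end of that edge. Put
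\[
i=|I|,\qquad s=|W|,\qquad j=\text{the maximum order of a full clique in }W.
\]
Since $I-\pi(w)+w$ is a full clique, we have $x_w\le x_{\pi(w)}$. Also, $\pi$ is injective on every full clique in $W$: if $ww'$ were full and $\pi(w)=\pi(w')$, then $I-\pi(w)+w+w'$ would be a larger full clique.

\begin{lemma}\label{key}
With the fraction read as $0$ when $W=\emptyset$, we have
\[
x(V)\le i+\frac{sj}{s+2j}.
\]
\end{lemma}

\begin{proof}
Sum (\ref{feas}) over $v\in I$. A vertex of $I$ gets coefficient $1$, a vertex of $W$ gets $\frac12$, and every other vertex gets at least $1$. Hence
\[
x(V)\le i+\tfrac12x(W).
\]
We may assume $x(W)>0$. For $w\in W$, the inequalities (\ref{feas}) and $x_w\le x_{\pi(w)}$ give
\[
1\ge x_w+\tfrac12\big(x_w+x(H(w)\cap W)\big).
\]
Multiply by $x_w$ and sum over $W$. The Cauchy--Schwarz inequality and Lemma \ref{MS}, applied to the graph $F$ of full edges in $W$, yield
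\[
x(W)\ge\sum_{w\in W}x_w^2+\frac12\Big(x(W)^2-2\sum_{uv\in E(F)}x_ux_v\Big)
\ge x(W)^2\Big(\frac1s+\frac1{2j}\Big).
\]
Thus $\frac12x(W)\le sj/(s+2j)$.
\end{proof}

The fraction is increasing in $s$ and $j$, and is less than $1$ if $j\le1$ or $s\le2$. Since $j\le i$, the lemma also gives $x(V)<2i$.

\begin{proposition}\label{finite}
Let $3\le q\le7$, and let $R$ be complete and $q$-admissible.

{\rm(i)} If $R$ contains a full $K_{t_q}$, then $|V|=t_q$.

{\rm(ii)} If it does not, then $x(V)<t_q$ for every feasible $x$.
\end{proposition}

\noindent{\em Proof.} We use induction on $q$. If $q=3$, then (\ref{adm}) forbids a red triangle and a vertex with edges of both colors. So $|V|\le2$, and both statements hold. Let $q\ge4$ and $V\ne\emptyset$.

Suppose that some vertex $u$ is unmarked. It can be added to any red clique, so $R-u$ is $(q-1)$-admissible. If $R-u$ has no full $K_{t_{q-1}}$, then $R$ has no full $K_{t_q}$, and $x(V)<t_{q-1}+1\le t_q$ by induction. Otherwise $|V|=t_{q-1}+1\le t_q$ by induction, which gives (i). It also gives (ii), since $x(V)\ge t_q$ would then force $|V|=t_q$ and $x\equiv1$, so that every edge would be full.

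From now on {\bf all vertices are marked}, so (\ref{adm}) applies to every full clique $Y\subseteq X$.

To prove (i), let $K$ be a full $K_{t_q}$. If $q=2k$, then $t_q\ge r(3,k)$, so $K$ contains a red $K_k$, say $X$, and (\ref{adm}) fails with $Y=X$. If $q=2k-1$ and there is a vertex $u\notin K$, then $|K+u|\ge r(3,k)$. So $K+u$ contains a red $K_k$, say $X$, and (\ref{adm}) fails with $Y=X\cap K$.

We turn to (ii), with $I,W,\pi,i,s,j$ as above. We have $i<t_q$, and since $x(V)<2i$ we may assume $i>t_q/2$. Then $i\ge3$, so $I$ contains a red edge, and (\ref{adm}) shows that $q\ge5$. Note that the blue neighbors of any vertex form a red clique.

\begin{claim}\label{size}
For $q=5,6,7$ we have $|V|\le7,11,16$, respectively.
\end{claim}

\begin{proof}
If the ends of a full red edge have no common blue neighbor, recolor that edge blue, and repeat as long as possible. This preserves the weights, the marks and admissibility. Now take a red edge $uv$ in $I$. By (\ref{adm}), each of $u,v$ has at most $q-2$ blue neighbors, and they share at least one. Their common red neighborhood has no red $K_{q-4}$, by (\ref{adm}) with $Y=\{u,v\}$. Therefore
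\[
|V|\le2+\big(2(q-2)-1\big)+\big(r(3,q-4)-1\big),
\]
as claimed.
\end{proof}

\begin{claim}\label{odd}
If $(q,i)=(5,4)$ or $(7,7)$, then $j\le1$ or $s\le2$.
\end{claim}

\begin{proof}
Write $q=2k-1$, so that $i=r(3,k)-2$, and suppose $j\ge2$. For distinct $w,w'\in W$, the set $I+w+w'$ contains a red $K_k$, say $X$. By (\ref{adm}), $X$ has no full clique of order $k-1$, so $w,w'\in X$. For the same reason $X-w'$ contains a half edge, which can only be $w\pi(w)$. Thus $\pi(w)\in X$, and likewise $\pi(w')\in X$.

As $w,w'$ were arbitrary, $W\cup\pi(W)$ is a red clique. It contains the full clique $\pi(W)$, whose order is at least $j\ge2$. So (\ref{adm}) gives $s+4<q\le7$.
\end{proof}

\begin{claim}\label{six}
If $(q,i)=(6,5)$, then $s\le2$.
\end{claim}

\begin{proof}
By (\ref{adm}) there is no full red triangle, so the red edges of $I$ form a cycle $v_1\cdots v_5$, with indices taken modulo $5$. Let $w\in W$. Its blue neighbors in $I$ form a red clique, so $w$ is joined in red to three consecutive vertices $v_{a-1},v_a,v_{a+1}$. Any edge of the cycle that forms a red triangle with $w$ must contain $\pi(w)$. Hence $\pi(w)=v_a$, and $wv_{a-2}$, $wv_{a+2}$ are blue.

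If $s\ge3$, there are distinct $w,w'\in W$ and an index $a$ with $\pi(w),\pi(w')\in\{v_a,v_{a+1}\}$. Both $w$ and $w'$ are joined in red to $v_a$ and $v_{a+1}$, and in blue to $v_{a+3}$. So $\{w,w',v_a,v_{a+1}\}$ is a red $K_4$ with a full edge, contrary to (\ref{adm}).
\end{proof}

\begin{claim}\label{seven}
If $(q,i)=(7,6)$, then $j\le3$.
\end{claim}

\begin{proof}
Suppose $J\subseteq W$ is a full $K_4$, and work inside the ten vertices of $I\cup J$. The half edges there are the four disjoint {\em pairs} $\{w,\pi(w)\}$, $w\in J$. Let $z,z'$ be the two vertices that lie in no pair. By (\ref{adm}), a red $K_4$ has no full triangle, so it is the union of two pairs. In particular, no red $K_4$ contains $z$. A red $K_5$ would have a full edge, so there is none.

Since $r(3,3)=6$, the vertex $z$ has at most five red neighbors, and hence at least four blue ones. The latter form a red clique, so they are exactly two pairs. The same holds for $z'$. Thus the red neighbors of $z$ are $z'$ and two pairs $P,P'$, and $z'$ is joined to each pair in a single color. If $z'$ is joined in red to one of these, say $P$, then $P+z+z'$ is a red $K_4$. Otherwise $P\cup P'$ is a red clique, and it forms a red $K_5$ with $z$. Both are impossible.
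\end{proof}

The table lists all $(q,i)$ with $5\le q\le 7$ and $t_q/2<i<t_q$. The bounds on $s$ and $j$ come from $s\le|V|-i$, $j\le i$ and the four claims.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(q,i)$ & bounds & Claims & $sj/(s+2j)$ & $t_q-i$\\ \hline
$(5,3)$ & $s\le4$, $j\le3$ & \ref{size} & $\le6/5$ & $2$\\
$(5,4)$ & $j\le1$ or $s\le2$ & \ref{odd} & $<1$ & $1$\\ \hline
$(6,4)$ & $s\le7$, $j\le4$ & \ref{size} & $\le28/15$ & $2$\\
$(6,5)$ & $s\le2$ & \ref{six} & $<1$ & $1$\\ \hline
$(7,5)$ & $s\le11$, $j\le5$ & \ref{size} & $\le55/21$ & $3$\\
$(7,6)$ & $s\le10$, $j\le3$ & \ref{size}, \ref{seven} & $\le15/8$ & $2$\\
$(7,7)$ & $j\le1$ or $s\le2$ & \ref{odd} & $<1$ & $1$\\ \hline
\end{tabular}
\end{center}

\noindent
In every row Lemma \ref{key} gives $x(V)<t_q$. This proves Proposition \ref{finite}.\hfill$\Box$

\subsection{$\rho(3,6)=5/12$ and $\rho(3,7)=7/16$}\label{dens}

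For the rest of this section, let $q\in\{6,7\}$, $t=t_q$ and $\lambda=1-1/t$.

\begin{lemma}\label{turan}
There is a constant $0<c<\frac14$ such that every $q$-admissible weighted graph $R$ on $m$ vertices has $e(R)\le\frac\lambda2m^2$, and $e(R)\le(\frac\lambda2-c)m^2$ if $R$ has no full $K_t$.
\end{lemma}

\begin{proof}
Let $g<1$ be the maximum of $\sum_{u,v}\omega(u,v)p_up_v$ over probability vectors $p$, where the sum is over ordered pairs. The uniform vector shows that $2e(R)\le gm^2$. Following Motzkin and Straus, take a maximizer $p$ whose support $V$ is as small as possible. If we shift mass between two non-adjacent vertices of $V$, the sum changes linearly, so all their mass could be moved to one of them without loss. Hence $R[V]$ is complete.

At the maximum, $\sum_u\omega(u,v)p_u=g$ for every $v\in V$. In $R[V]$ this reads
\[
p_v+\tfrac12p(H(v))=1-g.
\]
So $x=p/(1-g)$ is feasible for $R[V]$, and $x(V)=1/(1-g)$. By Proposition \ref{finite}, either $R[V]$ is a full $K_t$, in which case $g=\lambda$, or $g<\lambda$. Finally, $g$ is determined by $R[V]$ and $|V|<r(3,q)$, so $g$ takes only finitely many values. This gives the constant $c$.
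\end{proof}

For any $0<\gamma<1$, every graph $G$ as in Lemma \ref{reduce} now satisfies
\[
e(G)\le e(R)\ell^2+\gamma n^2\le\Big(\frac\lambda2+\gamma\Big)n^2.
\]
Together with Construction \ref{con}, this proves $RT(n,3,q,o(n))=\frac\lambda2n^2+o(n^2)$ and $\rho(3,q)=\lambda/2$. This value is $\frac5{12}$ for $q=6$ and $\frac7{16}$ for $q=7$.

\subsection{Weak stability}

\begin{lemma}\label{stab}
Let $0<\eta\le c/2$, and let $R$ be a $q$-admissible weighted graph on $m\ge2/\eta$ vertices with $e(R)\ge(\frac\lambda2-\frac{\eta^2}4)m^2$. Then $R$ can be made $t$-partite by deleting at most $2t\eta m$ vertices.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices $v$ with $\sum_u\omega(u,v)<(\lambda-\eta)m$. Suppose $|Z|\ge\eta m$. Delete $\zeta m$ vertices of $Z$, where $\eta\le\zeta\le\frac32\eta$, and apply Lemma \ref{turan} to the rest. We get
\[
\frac\lambda2-\frac{\eta^2}4-\zeta(\lambda-\eta)\le\frac\lambda2(1-\zeta)^2,
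\]
that is, $\zeta(\eta-\lambda\zeta/2)\le\eta^2/4$. This is false, as $\zeta\ge\eta$ and $\lambda\zeta/2<3\eta/4$. So $|Z|<\eta m$ and $e(R-Z)>(\frac\lambda2-c)m^2$. By Lemma \ref{turan}, $R-Z$ contains a full $K_t$, say $K$.

For each vertex $u$ of $R$, let $D(u)=\sum_{v\in K}(1-\omega(u,v))$, which is a multiple of $\frac12$. By Proposition \ref{finite} (i), no vertex is adjacent to all of $K$, so $D(u)\ge1$. Since $K$ avoids $Z$,
\[
\sum_uD(u)\le t(1-\lambda+\eta)m=(1+t\eta)m.
\]
Hence at most $2t\eta m$ vertices have $D(u)>1$, and we delete them. For each remaining $u$ there is a unique $v\in K$ with $\omega(u,v)=0$, and $u$ is joined to $K-v$ by full edges. Put $u$ into a class $A_v$. If $u,u'\in A_v$ were adjacent, then $K-v+u+u'$ would be a clique of order $t+1$ containing a full $K_t$, contrary to Proposition \ref{finite} (i). So the $t$ classes are independent.
\end{proof}

Now let $G_n$ be asymptotically extremal, so that $\alpha(G_n)=o(n)$ and $e(G_n)=\frac\lambda2n^2+o(n^2)$. Fix $0<\eta\le c/2$, and apply Lemma \ref{reduce} with $\gamma=\eta^2/8$. For large $n$ we have $e(R)\ell^2\ge(\frac\lambda2-2\gamma)n^2$ and $\ell\le n/m$, so Lemma \ref{stab} applies to $R$. Removing from $G'$ the edges that meet the sets $V_a$ of the deleted vertices leaves a $t$-partite graph. Thus $G_n$ becomes $t$-partite after the deletion of at most $(\gamma+2t\eta)n^2$ edges.

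As $\eta$ is arbitrary, $G_n$ has a spanning $t$-partite subgraph with $e(G_n)-o(n^2)$ edges. If its classes have sizes $n_1,\dots,n_t$, then
\[
\frac\lambda2n^2-o(n^2)\le\sum_{a<b}n_an_b=\frac\lambda2n^2-\frac12\sum_a\Big(n_a-\frac nt\Big)^2 .
\]
So $n_a=n/t+o(n)$ for every $a$, and only $o(n^2)$ edges between the classes are missing. Therefore $\Delta(G_n,T_{n,t})=o(n^2)$, and weak stability follows from the triangle inequality. This completes the proofs of Theorems \ref{thm6} and \ref{thm7}.\hfill$\Box$

\section{Concluding remarks and problems}\label{crp}

Proposition \ref{finite} includes $q=5$, and the last two subsections apply unchanged with $t=5$. So the argument also recovers the bound $\rho(3,5)\le\frac25$ and the corresponding stability result of \cite{ehsss}.

Lemma \ref{key} makes no use of the colors, so it is available for every $q$. The next case of Conjecture \ref{conj} is $\rho(3,8)=\frac49$, which would follow from a positive answer to the following question.

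\begin{problem}
Is $x(V)\le9$ for every feasible vector $x$ on a complete $8$-admissible weighted graph?
\end{problem}

Proposition \ref{finite} answers this when some vertex is unmarked. Otherwise $i\le8$, and the proof of Claim \ref{size} gives $|V|\le21$ whenever $i\ge3$, so Lemma \ref{key} disposes of $i\le5$. We have not resolved the cases $i=6,7,8$.

\begin{thebibliography}{99}

\bibitem{be} B. Bollob\'as and P. Erd\H{o}s, On a Ramsey-Tur\'an type problem, {\em J. Combin. Theory Ser. B} 21 (1976), 166--168.

\bibitem{er} P. Erd\H{o}s, Graph theory and probability II, {\em Canad. J. Math.} 13 (1961), 346--352.

\bibitem{ehsss} P. Erd\H{o}s, A. Hajnal, M. Simonovits, V. T. S\'os and E. Szemer\'edi, Tur\'an-Ramsey theorems and simple asymptotically extremal structures, {\em Combinatorica} 13 (1993), 31--56.

\bibitem{ehss} P. Erd\H{o}s, A. Hajnal, V. T. S\'os and E. Szemer\'edi, More results on Ramsey-Tur\'an type problems, {\em Combinatorica} 3 (1983), 69--81.

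\bibitem{es} P. Erd\H{o}s and V. T. S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in: {\em Combinatorial Theory and its Applications II}, North-Holland, 1970, 395--404.

\bibitem{faj} S. Fajtlowicz, On the size of independent sets in graphs, {\em Congr. Numer.} 21 (1978), 269--274.

\bibitem{gg} R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, {\em Canad. J. Math.} 7 (1955), 1--7.

\bibitem{hl} X. Hu and Q. Lin, Two Ramsey-Tur\'an numbers involving triangles, arXiv:2212.07234.

\bibitem{hl2} X. Hu and Q. Lin, A step towards the Ramsey-Tur\'an conjecture for $K_3$ and $K_6$, arXiv:2409.04042.

\bibitem{kkl} J. Kim, Y. Kim and H. Liu, Two conjectures in Ramsey-Tur\'an theory, {\em SIAM J. Discrete Math.} 33 (2019), 564--586.

\bibitem{ks} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in: {\em Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.

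\bibitem{lr} C. M. L\"uders and C. Reiher, Weighted variants of the Andr\'asfai-Erd\H{o}s-S\'os theorem, arXiv:1710.09652.

\bibitem{ms} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, {\em Canad. J. Math.} 17 (1965), 533--540.

\bibitem{ss} M. Simonovits and V. T. S\'os, Ramsey-Tur\'an theory, {\em Discrete Math.} 229 (2001), 293--340.

\bibitem{sz72} E. Szemer\'edi, On graphs containing no complete subgraph with 4 vertices (in Hungarian), {\em Mat. Lapok} 23 (1972), 113--116.

\bibitem{sz78} E. Szemer\'edi, Regular partitions of graphs, in: {\em Probl\`emes Combinatoires et Th\'eorie des Graphes}, Colloq. Internat. CNRS 260, 1978, 399--401.

\end{thebibliography}

\end{document}
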